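# Prequantization of mixed symplectic forms with an arbitrary structure group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tuynman prequantized a symplectic form $\omega=\omega_0+\omega_1$ on a supermanifold with the abelian structure group $\mathbf S^1\times\mathbf R^{0|1}$. We treat all Lie supergroups. Under a generic rank condition on $\omega$, we classify all connections whose curvature is a combination of $\omega_0$ and $\omega_1$, and we show that the condition cannot be dropped. For the non-abelian group of dimension $1|1$ left open by Tuynman we obtain an existence criterion valid for every $\omega$. We also show that, if $\omega_1$ has rank at least $2|2$ on a dense set, the prequantizations of Kostant and Souriau again determine each other once line bundles are replaced by bundles of rank $1|1$.

## 1. Introduction

Kostant [Ko1] prequantizes a symplectic manifold by a line bundle with curvature $i\omega/\hbar$, and Souriau [So] does so by a circle bundle with curvature $\omega$. Both bundles exist exactly when the group of periods $\operatorname{Per}(\omega)$ lies in $2\pi\hbar\mathbf Z$. The same is true for even forms on supermanifolds [Ko2]. Coadjoint orbits of Lie supergroups, however, carry *mixed* forms $\omega=\omega_0+\omega_1$, with an even and an odd part.

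For such forms Tuynman [Tu1, 8.8 and 8.10] proved the following. Let $D\subset\mathbf R$ be a discrete subgroup, and let $c_0,c_1$ be the standard basis of the Lie superalgebra of the abelian group $\mathbf R/D\times\mathbf R^{0|1}$. A principal bundle for this group with curvature $\omega_0c_0+\omega_1c_1$ exists if and only if $\operatorname{Per}(\omega)\subset D$, and such bundles are classified by $H^1(M,\mathbf R/D)$. He pointed out that line bundles with non-homogeneous transition functions lead instead to a non-abelian group, for which he found no construction. His answer to Kostant's question recovers only $\omega_0$. His later papers [Tu2], [Tu3] introduce an odd parameter to account for $\omega_1$.

We allow an arbitrary Lie supergroup $G$. We ask only that the curvature have the form $\omega_0s_0+\omega_1s_1$ for some sections $s_0,s_1$ of the adjoint bundle. Call a point *rigid* if at that point $\omega_1$ has rank at least $2|2$ and $\omega_0$ has rank neither $0|0$ nor $2|0$. In every dimension $p|q$ with $p,q\ge2$ this is a generic condition.

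Our main theorem [5.5] assumes that the rigid points are dense. It says that $s_0$ and $s_1$ are then parallel and span an abelian subalgebra, and that the bundles are classified by homomorphisms from one central extension $\Gamma_\omega$ of $\pi_1(M)$ to the body of $G$. The classification of bundles with such $s_0,s_1$ holds for every $\omega$ [5.2], and it contains Tuynman's theorem.

One would like to remove the rank condition, but the resulting statement is false. For forms of constant rank, rigidity is exactly the condition that forces $s_0,s_1$ to be parallel [3.7]. Without it, both the commutation relations [4.2] and the integrality condition [6.4] can fail. We therefore also study the non-rigid forms.

- One point at which $\omega_1$ has rank at least $2|2$ already forces $[s_1,s_1]=0$ for bundles of constant type, except in the dimensions $2|2$ and $3|2$. These exceptions do occur [4.1], [4.2].
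- For every $\omega$, Tuynman's non-abelian group gives a prequantization if and only if $\operatorname{Per}(\omega)\subset D$ and $\omega_1$ has a primitive $\theta$ with $\theta\wedge\omega_1=0$ [6.5].
- Vector bundles with curvature $\frac i\hbar(\omega_0+\omega_1K)$, with $K$ an odd endomorphism, are classified in every rank whenever $\omega_1$ has constant rank [7.3]. This covers all coadjoint orbits.

Two things remain undone. For arbitrary $G$ we do not classify the bundles over all non-rigid forms of varying rank, or over those of total dimension at most $4$. When $\omega_0$ has rank $2|0$, we only reduce the problem to one that no longer involves $\omega_1$.

Several ingredients have ungraded predecessors. Connections with central curvature are described by a central extension of $\pi_1$ in Atiyah–Bott [AB] for surfaces, and by the twisted group algebra in Kapustin–Orlov [KO, Appendix C]; see also Crainic [Cr]. The proof of [5.2] adapts this idea to Tuynman's Čech construction. Blacker [Bl] prequantizes vector-valued symplectic forms on ordinary manifolds by hermitian bundles, with parallelism either assumed or deduced from transitivity of the hamiltonian vector fields. We assume neither unitarity nor transitivity, and use the Bianchi identity as in Schur's lemma. Multiplication by a non-degenerate odd form was studied by Ševera [Se].

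Sections 3 and 4 contain the local theory, and section 5 the classification. Section 6 deals with forms of small rank and with the non-abelian group. Section 7 returns to Kostant's question.

## 2. Conventions, notation and known results

We work with real smooth supermanifolds; see [Ko2], [DM], [Tu4] for the foundations.

- $M$ is a connected supermanifold of dimension $p|q\neq0|0$, with body $j:N\to M$. A *point* is a point of $N$. Throughout, $\omega=\omega_0+\omega_1$ is a closed 2-form. We say explicitly when it has to be symplectic.

- Forms are graded by *total* parity, and we omit the wedge. Thus $d$ is odd, $dx$ is odd for an even coordinate $x$, and $d\xi$ is even for an odd coordinate $\xi$. The form $\omega_0$ is even and $\omega_1$ is odd. Primitives are always taken homogeneous. This sign rule is equivalent to the one in [Tu1]; see [DM].

- The *value* of a form at a point $m$ is obtained by putting $\xi^a=0$ in its coefficients and evaluating them at $m$. It lies in $\Lambda V_0\otimes SV_1$, where $V_0$ is spanned by the $dx^i$ and $V_1$ by the $d\xi^a$. We put $V=V_0\oplus V_1$. The values of $\omega_0$ and $\omega_1$ are
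$$w_0=u+v,\quad u\in\Lambda^2V_0,\ v\in S^2V_1,\qquad\qquad w_1=\sum_{i=1}^r\eta_ie_i ,$$
with independent $e_i\in V_0$ and independent $\eta_i\in V_1$. So $w_1$ has rank $r|r$, where $r=r(m)$. We call $w_0$ *decomposable* if $w_0=ee'$ with $e,e'\in V_0$; the case $w_0=0$ is included.

- Following [Tu1], $\omega$ is *symplectic* if $\ker w_0\cap\ker w_1=0$ at every point. Equivalently, $w_0$ and $w_1$ cannot both be written using only a proper graded subspace of $V$.

- The de Rham cohomology of $M$ is that of $N$. Since $j^*\omega_1=0$, we can fix an even 1-form $\vartheta$ with $d\vartheta=\omega_1$. The group $\operatorname{Per}(\omega)$ consists of the integrals of $j^*\omega$ over integral 2-cycles.

- We use Nakayama's lemma in the following form. If a morphism of vector bundles vanishes on a subbundle whose fibre at $m$ is the whole kernel at $m$, then this subbundle is the kernel near $m$.

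- A homogeneous 2-form has *constant rank* if the image of $X\mapsto\iota(X)\omega_k$ is a subbundle. This is automatic for an invariant form on a homogeneous space. By the theorems of Frobenius and Darboux [Tu1, 3.2], constant rank $1|1$ means that locally $\omega_1=d\xi\,dx$. Constant rank $2|0$ means that locally $\omega_0=dx\,dy$.

- $G$ is a Lie supergroup with body $G_{\rm red}$ and real Lie superalgebra $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$. In a trivialization of a principal $G$-bundle $P$, a connection $\nabla$ is an odd $\mathfrak g$-valued 1-form $A$. A change of trivialization $g$ replaces $A$ by $\operatorname{Ad}(g^{-1})A+g^{-1}dg$. For forms $\sigma$ with values in $\operatorname{ad}P$ we have
$$\nabla\sigma=d\sigma+[A,\sigma],\qquad F=dA+\tfrac12[A,A],\qquad \nabla F=0,\qquad \nabla^2\sigma=[F,\sigma].$$
The curvature of $\nabla+B$ is $F+\nabla B+\frac12[B,B]$. Over a simply connected open set, a flat connection has a trivialization in which $A=0$.

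## 3. Prequantum bundles and the Bianchi identity

**3.1 Definitions.** A *prequantum bundle* with structure group $G$ consists of a principal $G$-bundle $P\to M$, a connection $\nabla$, an even section $s_0$ and an odd section $s_1$ of $\operatorname{ad}P$, such that
$$F=\omega_0s_0+\omega_1s_1 .$$
An *equivalence* is an isomorphism of principal bundles over the identity of $M$ that preserves $\nabla$, $s_0$ and $s_1$.

The bundle has *type* $c=(c_0,c_1)\in\mathfrak g_0\times\mathfrak g_1$ if $M$ is covered by trivializations in which $s_0=c_0$ and $s_1=c_1$. It is *central* if
$$\nabla s_0=\nabla s_1=0\qquad\text{and}\qquad[s_0,s_1]=[s_1,s_1]=0 .$$

Near a point where $w_0$ and $w_1$ are both non-zero, $F$ determines $s_0$ and $s_1$. Tuynman's bundles are the prequantum bundles of the standard type for $G=\mathbf R/D\times\mathbf R^{0|1}$, and they are automatically central.

The identities $\nabla F=0$ and $\nabla^2=[F,\cdot\,]$ become
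$$\omega_0\nabla s_0=\omega_1\nabla s_1, \tag{3.2}$$
$$\nabla^2s_0=\omega_1[s_1,s_0],\qquad\nabla^2s_1=\omega_0[s_0,s_1]+\omega_1[s_1,s_1]. \tag{3.3}$$

**3.4 Definitions.** A point is *rigid* if $r\ge2$ and $w_0$ is not decomposable. This is an open condition. A *relation* at a point is a pair $(\alpha,\beta)\in V\times V$ with $w_0\alpha=w_1\beta$.

**3.5 Lemma.**

(i) *A point is rigid if and only if $(0,0)$ is its only relation.*

(ii) *If $r\ge2$, then $w_1\beta\ne0$ for all $\beta\neq0$ in $V$. A relation with $\beta\ne0$ then exists only if $r=2$ and $w_0\in\mathbf Re_1e_2$.*

(iii) *If $r=1$, a relation with $\alpha\ne0$ exists only if $w_0$ is decomposable or of the form $e_1e'+\eta_1\eta'$.*

*If $\omega$ is symplectic, the exception in* (ii) *requires $p|q=2|2$, and those in* (iii) *require $p+q\le4$.*

*Proof.* Separating parities, every relation is a sum of relations of the following two kinds:
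$$\begin{aligned}\text{(I)}&\quad\alpha\in V_0,\ \beta\in V_1,&u\alpha&=0,&v\alpha&=w_1\beta\ \text{ in }S^2V_1\otimes V_0,\\ \text{(II)}&\quad\alpha\in V_1,\ \beta\in V_0,&v\alpha&=0,&u\alpha&=w_1\beta\ \text{ in }V_1\otimes\Lambda^2V_0 .\end{aligned}$$
In the last equation of each line, the left side is a tensor of rank at most $1$. Let $\beta\ne0$. In (I) the tensor $w_1\beta=\sum(\eta_i\beta)e_i$ has rank $r$. In (II) the tensor $w_1\beta=\sum\eta_i(e_i\beta)$ has rank $r-1$ if $\beta$ lies in the span of the $e_i$, and rank $r$ otherwise. This proves the first assertion of (ii).

• Let $r\ge2$. In (I) we must have $\beta=0$. If $\alpha\ne0$, then $v=0$ and $u\alpha=0$, so $w_0$ is decomposable.

In (II), $\beta\neq0$ forces $r=2$ and $\beta\in\operatorname{span}(e_1,e_2)$. Then $w_1\beta$ is a non-zero element of $V_1\otimes\mathbf Re_1e_2$, so $\alpha\ne0$, $v=0$ and $u\in\mathbf Re_1e_2$. If instead $\beta=0$ and $\alpha\ne0$, then $w_0=0$. This proves (ii), and it shows that a rigid point has no non-zero relation.

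• Conversely, if $r\le1$, then $w_1\beta=0$ for some $\beta\ne0$. If $w_0$ is decomposable, then $w_0\alpha=0$ for some $\alpha\neq0$. This proves (i).

• Let $r=1$ and $\alpha\ne0$. In (I) we have $u=\alpha e'$ for some $e'$. Either $v=0$, or $v\alpha=\eta_1\beta e_1\neq0$; in the latter case $\alpha\in\mathbf Re_1$ and $v\in\mathbf R\eta_1\beta$. In (II) we have $v=0$ and $u\in\mathbf Re_1\beta$. This proves (iii).

The last assertion follows by counting the elements of $V$ needed to write $w_0$ and $w_1$. ∎

**3.6 Theorem.** *Every prequantum bundle, with any structure group, is central in a neighborhood of each rigid point.*

*Proof.* By [3.5(i)] and Nakayama's lemma, the map $(\alpha,\beta)\mapsto\omega_0\alpha-\omega_1\beta$ on pairs of 1-forms is injective near a rigid point. Apply this to the components of (3.2) in a basis of $\mathfrak g$. We get $\nabla s_0=\nabla s_1=0$.

Since $w_1\ne0$, some coefficient of $\omega_1$ is invertible. The first equation of (3.3) therefore gives $[s_1,s_0]=0$, and the second then gives $[s_1,s_1]=0$. ∎

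For forms of constant rank there is a converse.

**3.7 Proposition.** *Suppose that $\omega_0$ and $\omega_1$ are non-zero and of constant rank, and that $m$ is not rigid. Then near $m$ there is a prequantum bundle of constant type for which $s_0,s_1$ are not both parallel.*

*Proof.* Near $m$ we have $\omega_1=d\xi\,dx$ or $\omega_0=dx\,dy$. So $dx\,\omega_k=0$ for some $k\in\{0,1\}$, and $x\omega_k$ has a local primitive $\mu$. Let $\theta$ be a local primitive of $\omega_0$.

Let $\mathfrak g$ have the basis $c_0,c_1,z,h$, with $h$ even and $z$ of parity $k$, and let $[h,c_k]=z$ be the only non-zero bracket. The connection $A=\theta c_0+\vartheta c_1+\mu z$ has curvature
$$F=\omega_0c_0+\omega_1c_1+x\omega_kz=\omega_0s_0+\omega_1s_1,\qquad s_l=\operatorname{Ad}(\exp xh)\,c_l .$$
It has type $c$, and $\nabla s_k=dx\,z\ne0$. ∎

## 4. Commutation relations

The relations $[c_0,c_1]=[c_1,c_1]=0$ are forced under much weaker conditions than parallelism.

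**4.1 Theorem.** *Let $\omega$ be symplectic, with $p|q$ different from $2|2$ and $3|2$. Suppose that a prequantum bundle of type $c$ exists near a point $m$ with $r(m)\ge2$. Then $[c_1,c_1]=0$. If moreover $w_0\ne0$ at $m$, then $[c_0,c_1]=0$.*

*Proof.* Choose a chart $U$ around $m$ on which $r\ge2$ and $s_k=c_k$. If $U$ contains a rigid point, [3.6] gives both conclusions. So we may assume that $w_0$ is decomposable at every point of $U$. By (3.2) and [3.5(ii)], the value of $\nabla s_1$ is zero at every point of $U$.

• It follows that $j^*\nabla s_1=0$. Pulling back the second equation of (3.3) to the body gives $j^*\omega_0\,[c_0,c_1]=0$. A decomposable $w_0$ lies in $\Lambda^2V_0$, so it is the value of $j^*\omega_0$. This proves the second assertion.

• Suppose that $[c_1,c_1]\ne0$. Choose a linear form $\lambda$ on $\mathfrak g$ that vanishes on $\mathfrak g_1$ and satisfies $\lambda([c_1,c_1])=1$. Put $B=\lambda(\nabla s_1)$ and $C=\lambda(\nabla s_0)$. Then $B$ is an even 1-form, $C$ is an odd 1-form, and $\omega_0C=\omega_1B$.

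Expand forms in powers of the odd coordinates $\xi^a$, giving the $d\xi^a$ degree zero. Write $B^{(n)}$ for the part of degree $n$. We have $B^{(0)}=0$ on $U$, and by parity
$$B^{(1)}=\sum B_{ai}(x)\,\xi^adx^i .$$
The value of $[A,\nabla s_1]$ is zero. Hence, by (3.3), the value of $dB$ at $m$ is $w_1$; that is, $\sum B_{ai}(m)\,d\xi^adx^i=\sum\eta_ie_i$. So at $m$ we have
$$B^{(1)}=\sum_{i=1}^r\zeta_ie_i ,$$
where the $\zeta_i$ are the linear combinations of the $\xi^a$ with $d\zeta_i=\eta_i$.

At $m$, the parts of degree $0$ and $1$ of the equation $\omega_0C=\omega_1B$ are
$$w_0C^{(0)}=0,\qquad w_0C^{(1)}+\omega_0^{(1)}C^{(0)}=w_1B^{(1)},$$
and $C^{(0)}\in V_0$ by parity. There is a non-zero $e\in V_0$ with $ew_0=0$ and $eC^{(0)}=0$. Indeed, take $e=C^{(0)}$ if this is non-zero, and otherwise use that $w_0$ is decomposable. Multiplying the second equation by $e$ gives
$$\sum_{i,l}\eta_i\,(e\,e_ie_l)\,\zeta_l=0 .$$
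Hence $e\,e_ie_l=0$ for all $i,l$. This forces $r=2$ and $e\in\operatorname{span}(e_1,e_2)$. Since $ew_0=0$, we have $w_0=ee'$ for some $e'\in V_0$.

So $w_0$ and $w_1$ can be written with $e_1,e_2,e',\eta_1,\eta_2$ alone. The dimension is then $2|2$ or $3|2$, a contradiction. ∎

The condition $w_0\ne0$ cannot be omitted, since $c_0$ is arbitrary when $\omega_0=0$. The other hypotheses cannot be omitted either.

**4.2 Examples.**

• *The rank of $\omega_1$.* Let $\gamma$ be an odd 1-form and $\varphi$ an odd function. For any $\mathfrak g$ and any $c$, put $A=\gamma c_0+\varphi\gamma\,c_1$. Since $\gamma^2=0$, we have $[A,A]=0$. So $A$ defines a prequantum bundle of type $c$ for
$$\omega_0=d\gamma,\qquad\omega_1=d(\varphi\gamma).$$
At a given point, $d\gamma$ can have any prescribed even value, independently of the value of $\gamma$. The value of $\omega_1$ is the product of the values of $d\varphi$ and $\gamma$. Thus every pair $(w_0,w_1)$ with $r\le1$ occurs together with every $c$, commuting or not.

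• *The two exceptional dimensions.* On $\mathbf R^{p|2}$, with $p=2$ or $3$, take
$$\theta=x^pdx^1+\xi_1\xi_2\,dx^2,\qquad\vartheta=\xi_1dx^1+\xi_2dx^2,\qquad\omega=d\theta+d\vartheta .$$
This form is symplectic, with $r=2$ and $w_0\neq0$. We have $\frac12\vartheta^2=-\xi_1\xi_2\,dx^1dx^2$, and
$$d\bigl(x^1\omega_0-\tfrac12\vartheta^2\bigr)=dx^1\,d(\xi_1\xi_2)\,dx^2+d(\xi_1\xi_2)\,dx^1dx^2=0 .$$
Let $\mu$ be a primitive of $x^1\omega_0-\frac12\vartheta^2$. Let $\mathfrak g$ have even basis vectors $c_0,z,h$ and an odd one $c_1$, the non-zero brackets being $[c_1,c_1]=[h,c_0]=z$. Then $A=\theta c_0+\vartheta c_1+\mu z$ has curvature
$$\omega_0(c_0+x^1z)+\omega_1c_1=\operatorname{Ad}(\exp x^1h)(\omega_0c_0+\omega_1c_1).$$
So it has type $c$, although $[c_1,c_1]\ne0$.

## 5. Existence and classification

**5.1 Construction.** We start from the Čech data of [Tu1, §8]. Let $\{U_i\}$ be an open cover of $M$ whose non-empty finite intersections are contractible. Choose odd 1-forms $\theta_i$ and even functions $f_{ij}=-f_{ji}$ such that
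$$d\theta_i=\omega_0,\qquad\theta_i-\theta_j=df_{ij}.$$
Then $a_{ijk}=f_{ij}+f_{jk}+f_{ki}$ is a real 2-cocycle. Its values on the integral 2-cycles of the nerve form the group $\operatorname{Per}(\omega)$.

Choose a maximal tree $T$ in the nerve. Let $\Gamma_\omega$ be the group generated by central elements $[t]$, for $t\in\mathbf R$, and elements $\gamma_{ij}$, for $U_i\cap U_j\neq\emptyset$, with the relations
$$[t][t']=[t+t'],\qquad\gamma_{ij}=1\ \text{ for }ij\in T,\qquad\gamma_{ij}\gamma_{jk}=\gamma_{ik}[a_{ijk}]\ \text{ if }U_i\cap U_j\cap U_k\ne\emptyset .$$
Putting all $[t]$ equal to $1$ gives the edge-path presentation of $\pi_1(M)$. So $\Gamma_\omega$ is a central extension of $\pi_1(M)$ by a quotient of $\mathbf R$.

We call $c$ *commuting* if $[c_0,c_1]=[c_1,c_1]=0$. For such $c$ put
$$Z_c=\{g\in G_{\rm red}\mid\operatorname{Ad}(g)c_0=c_0,\ \operatorname{Ad}(g)c_1=c_1\}.$$
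This group contains the elements $\exp(tc_0)$ in its center. A homomorphism $\rho:\Gamma_\omega\to Z_c$ is *admissible* if $\rho([t])=\exp(tc_0)$ for all $t$.

**5.2 Theorem.** *Let $\omega$ be any closed 2-form and $G$ any Lie supergroup. Every central prequantum bundle has a commuting type $c$, unique up to conjugation by $G_{\rm red}$. For commuting $c$, the equivalence classes of central prequantum bundles of type $c$ correspond bijectively to the $Z_c$-conjugacy classes of admissible homomorphisms $\Gamma_\omega\to Z_c$.*

*Proof.* • Let the bundle be central. On $U_i$ the connection $\nabla-\theta_is_0-\vartheta s_1$ is flat, and $s_0,s_1$ are parallel for it. In a flat trivialization, $(s_0,s_1)$ is therefore a constant commuting pair.

The constants belonging to two overlapping charts are conjugate by the value of the transition function at a point. Since $M$ is connected, constant changes of trivialization make them all equal to one pair $c$, which is unique up to conjugation. The connection forms are then
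$$A_i=\theta_ic_0+\vartheta c_1 .$$

• The transition functions $g_{ij}$ fix $c_0$ and $c_1$. Hence $g_{ij}^{-1}dg_{ij}=A_j-A_i=-df_{ij}\,c_0$. It follows that
$$g_{ij}=b_{ij}\exp(-f_{ij}c_0)$$
with $b_{ij}$ constant. A constant map to $G$ is a point of $G_{\rm red}$, so $b_{ij}\in Z_c$. The condition $g_{ij}g_{jk}=g_{ik}$ becomes
$$b_{ij}b_{jk}=b_{ik}\exp(a_{ijk}c_0). \tag{5.3}$$
Conversely, let $b_{ij}\in Z_c$ be any solution of (5.3). The same formulas define a bundle with connection, and its curvature is $\omega_0c_0+\omega_1c_1$ because $c$ is commuting. This bundle is central of type $c$.

• An equivalence between two such bundles is given by maps $h_i:U_i\to G$ that fix $c$ and preserve $A_i$. So $h_i^{-1}dh_i=0$, and the $h_i$ are constants in $Z_c$. They replace $b_{ij}$ by $h_i^{-1}b_{ij}h_j$.

We can use this freedom to obtain $b_{ij}=1$ on $T$. What remains of it is conjugation by a single element of $Z_c$. Finally, the solutions of (5.3) that equal $1$ on $T$ are exactly the admissible homomorphisms $\gamma_{ij}\mapsto b_{ij}$. ∎

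**5.4 Corollary.** *Let $c$ be commuting. If $\exp(tc_0)=1$ for all $t\in\operatorname{Per}(\omega)$, then a central prequantum bundle of type $c$ exists. This condition is also necessary if $Z_c$ is abelian or $M$ is simply connected. If $Z_c$ is abelian, the equivalence classes, when there are any, form a torsor over $H^1(M,Z_c)$.*

*Proof.* The group $\exp(\mathbf Rc_0)$ is abelian and divisible. So the cocycle $\exp(a_{ijk}c_0)$ is a coboundary in this group as soon as it is trivial on 2-cycles, and then (5.3) has a solution.

Conversely, a solution of (5.3) with values in an abelian group makes this cocycle trivial on 2-cycles. If $M$ is simply connected, every admissible homomorphism takes its values in $\exp(\mathbf Rc_0)$. If $Z_c$ is abelian, two admissible homomorphisms differ by an element of $\operatorname{Hom}(\pi_1(M),Z_c)$. ∎

For $G=\mathbf R/D\times\mathbf R^{0|1}$ we have $Z_c=\mathbf R/D$, and [5.4] is Tuynman's theorem.

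**5.5 Theorem.** *Suppose that the rigid points of $\omega$ are dense, and let $G$ be any Lie supergroup.*

(i) *Every prequantum bundle with structure group $G$ is central and has a type.*

(ii) *A prequantum bundle of type $c$ exists if and only if $[c_0,c_1]=[c_1,c_1]=0$ and there is an admissible homomorphism $\Gamma_\omega\to Z_c$.*

(iii) *The equivalence classes of prequantum bundles of type $c$ correspond bijectively to the $Z_c$-conjugacy classes of such homomorphisms.*

*Proof.* By [3.6], the sections $\nabla s_0$, $\nabla s_1$, $[s_0,s_1]$ and $[s_1,s_1]$ vanish on a dense open set. Their coefficients are smooth functions on the body, so they vanish everywhere. Now apply [5.2]. ∎

**Remark.** On a homogeneous space with invariant $\omega$, or for real analytic $\omega$, one rigid point suffices. An example is the mixed orbit of dimension $3|3$ in [Tu1, §7], where $r=2$ and $v\ne0$.

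## 6. Forms of small rank and the non-abelian group

Suppose that $\omega_0$ and $\omega_1$ are non-zero and of constant rank, and that $\omega$ is not rigid. Then either $\omega_1$ has rank $1|1$, or $\omega_0$ has rank $2|0$. We take these cases in turn.

**6.1 Lemma.** *Suppose that locally $\omega_1=d\xi\,dx$. The 1-forms annihilated by $\omega_1$ are the multiples of $dx$. There is a unique primitive $\vartheta$ of $\omega_1$ with $\vartheta\omega_1=0$, and locally it equals $\xi\,dx$.*

*Proof.* The first assertion holds because $d\xi$ is not a zero divisor. The form $\xi\,dx$ is a local primitive of the required kind. Any other one differs from it locally by $d\varphi$, where $\varphi$ is odd and $d\varphi$ is a multiple of $dx$. Such a $\varphi$ depends locally only on $x$, so it is zero. The local primitives therefore glue. ∎

**6.2 Theorem.** *Let $\omega_1$ have constant rank $1|1$, and let $\vartheta$ be as in* [6.1]. *The map $\nabla\mapsto\nabla'=\nabla-\vartheta s_1$ is a bijection from the prequantum bundles with $\nabla s_0=0$ onto the quadruples $(P,\nabla',s_0,s_1)$ such that*
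$$F'=\omega_0s_0,\qquad\nabla's_0=0,\qquad[s_0,s_1]=0,\qquad\omega_1\nabla's_1=0 .$$
*If $\omega$ is symplectic and $p+q\ge5$, then every prequantum bundle satisfies $\nabla s_0=0$.*

*Proof.* Let $\nabla s_0=0$. Then (3.3) gives $[s_0,s_1]=0$, and (3.2) gives $\omega_1\nabla s_1=0$. So $\nabla s_1$ is a multiple of $dx$, and $\vartheta\nabla s_1=0$. Since also $\vartheta^2=0$, we obtain
$$F'=F-\omega_1s_1-\vartheta\nabla s_1+\tfrac12\vartheta^2[s_1,s_1]=\omega_0s_0 .$$
The conditions on $\nabla's_0$ and $\nabla's_1$ follow from $[s_0,s_1]=0$ and $\omega_1\vartheta=0$. The same computation applied to $\nabla'+\vartheta s_1$ gives the inverse map.

If $\omega$ is symplectic and $p+q\ge5$, then by [3.5(iii)] the only relations are the multiples of $(0,dx)$. By Nakayama's lemma, every solution of $\omega_0\alpha=\omega_1\beta$ has $\alpha=0$. So (3.2) gives $\nabla s_0=0$. ∎

This is an explicit classification. The triple $(P,\nabla',s_0)$ is a central prequantum bundle of type $(c_0,0)$, so it is described by [5.2]. In the trivializations used there, $s_1$ is locally an arbitrary function of $x$ with values in $\{y\in\mathfrak g_1\mid[c_0,y]=0\}$. There is no condition on $[s_1,s_1]$.

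**6.3 Proposition.** *Let $\omega$ be symplectic, let $\omega_0$ have constant rank $2|0$, and let $p+q\ge5$. The map $\nabla\mapsto\nabla'=\nabla-\vartheta s_1$ is a bijection from all prequantum bundles onto the quadruples $(P,\nabla',s_0,s_1)$ such that*
$$F'=\omega_0s_0,\qquad\nabla's_1=0,\qquad[s_1,s_1]=0 .$$

*Proof.* We have $r\ge2$ everywhere, since otherwise $p+q\le4$. Write locally $\omega_0=dx\,dy$. By [3.5(ii)], the relations are spanned by $(dx,0)$ and $(dy,0)$. Nakayama's lemma and (3.2) give $\nabla s_1=0$.

Since $w_0$ and $w_1$ are independent, (3.3) then gives $[s_0,s_1]=[s_1,s_1]=0$. Hence $F'=\omega_0s_0$ and $\nabla's_1=0$. The map $\nabla'\mapsto\nabla'+\vartheta s_1$ is the inverse. ∎

In this case the integrality condition can disappear.

**6.4 Example.** Let $M=\Pi T^*(\mathbf S^2\times\mathbf R)$, with its canonical odd symplectic form $\omega_1=d\vartheta$. Let $\omega_0=\tau\,\mathrm{vol}$, where $\tau>0$ and $\mathrm{vol}$ is the area form of the unit sphere.

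Take $G=SO(3)\times\mathbf R^{0|1}$, with $\mathfrak{so}(3)=(\mathbf R^3,\times)$. Let $c_0$ be a unit vector, let $c_1$ generate the second factor, and let $n:\mathbf S^2\to\mathbf R^3$ be the inclusion. For real $\nu$, the connection $A=\nu\,n\times dn+\vartheta c_1$ has curvature
$$(2\nu+\nu^2)\,\mathrm{vol}\;n+\omega_1c_1 .$$
So a prequantum bundle of type $c$ exists for every $\tau>0$. By [5.4], a central one exists only when $2\tau\in\mathbf Z$.

We now turn to the group left open in [Tu1, §8]. Let $H$ be the Lie supergroup of dimension $1|1$ with body $\mathbf R/D$ and with
$$[c_0,c_1]=0,\qquad[c_1,c_1]=\kappa c_0,\qquad\kappa\ne0 ,$$
where $\exp(tc_0)=t\bmod D$. A map to $H$ can be written locally as $\exp(fc_0)\exp(\varphi c_1)$, with $f$ even and $\varphi$ odd. The function $\varphi$ is additive under products, and $\operatorname{Ad}(\exp\varphi c_1)c_1=c_1+\kappa\varphi c_0$.

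**6.5 Theorem.** *For any closed 2-form $\omega$, the following are equivalent.*

(a) *There is a principal $H$-bundle with a connection whose curvature equals $\omega_0c_0+\omega_1c_1$ in each member of a covering family of trivializations.*

(b) *$\operatorname{Per}(\omega)\subset D$, and $\omega_1$ has a primitive $\theta$ with $\theta\omega_1=0$.*

*Proof.* • Assume (a), and let $\varphi_{ij}$ be the odd components of the transition functions. They form an additive cocycle. Since the transition functions preserve the expression for the curvature, $\varphi_{ij}\omega_1=0$.

With a partition of unity $\chi_k$, put $\varphi_i=\sum_k\chi_k\varphi_{ik}$. Then $\varphi_{ij}=\varphi_i-\varphi_j$ and $\varphi_i\omega_1=0$. Changing the trivializations by $\exp(\varphi_ic_1)$ leaves the curvature as it is and makes all $\varphi_{ij}$ zero.

We now have $A_i=\alpha_ic_0+\theta c_1$, where $\theta$ is a global even 1-form and the $\alpha_i$ define a connection on a principal $\mathbf R/D$-bundle. The curvature is
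$$F=\bigl(d\alpha_i+\tfrac\kappa2\theta^2\bigr)c_0+d\theta\,c_1 .$$
So $d\theta=\omega_1$, and the $\mathbf R/D$-bundle has curvature $\sigma=\omega_0-\frac\kappa2\theta^2$. From $0=d\sigma=-\kappa\,\theta\omega_1$ we get $\theta\omega_1=0$. Since $j^*\theta=0$, we have $\operatorname{Per}(\omega)=\operatorname{Per}(\sigma)$, which lies in $D$ by [5.4].

• Assume (b). Then $\sigma=\omega_0-\frac\kappa2\theta^2$ is closed and has its periods in $D$. By [5.4] it is the curvature of a connection $(\alpha_i)$ on an $\mathbf R/D$-bundle. Extend the structure group to $H$ and take $A_i=\alpha_ic_0+\theta c_1$. ∎

**6.6 Corollary.** *If $r\ge2$ at a single point, no such $H$-bundle exists. If $\omega_1$ has constant rank $1|1$, one exists if and only if $\operatorname{Per}(\omega)\subset D$.*

*Proof.* Near a point with $r\ge2$, multiplication by $\omega_1$ is injective on 1-forms, by [3.5(ii)] and Nakayama's lemma. There $\theta\omega_1=0$ would give $\theta=0$, and hence $\omega_1=0$. The second assertion follows from [6.1]. ∎

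Both cases occur among the coadjoint orbits of [Tu1]. The orbit with $\omega=dx\,dy+dx\,d\xi$ has a non-abelian prequantization, and the mixed orbit of dimension $3|3$ has none.

## 7. Vector bundles and the Poisson algebra

**7.1 Definitions.** A *Kostant bundle* is a complex vector bundle $E\ne0$ over $M$, of finite rank $k|l$, with a connection $\nabla$ and an odd endomorphism $K$ such that
$$\nabla^2=\frac i\hbar\,(\omega_0+\omega_1K).$$
It is *faithful* if the value of $K$ is non-zero at every point; this requires $k,l\ge1$. A Kostant bundle is the same thing as a prequantum bundle for $GL(k|l,\mathbf C)$ with $s_0=i/\hbar$ and $s_1=iK/\hbar$.

A *Souriau bundle* is one of Tuynman's bundles $Y$ with $D=2\pi\hbar\mathbf Z$. Let $K_0$ be the odd operator on $\mathbf C^{1|1}$ that sends the even basis vector to the odd one and kills the odd one. The structure group of $Y$ acts on $\mathbf C^{1|1}$ by $c_0\mapsto i/\hbar$ and $c_1\mapsto iK_0/\hbar$. The associated bundle $E_Y$ is a faithful Kostant bundle of rank $1|1$.

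Up to conventions, the sections of $E_Y$ are the functions on $Y$ that appear in [Tu1, §9] before $c_1$ is required to act as zero. The operator $K_0$ plays the part of the odd parameter of [Tu2]. Our concern is to find all Kostant bundles.

**7.2 Theorem.** *Let $\omega$ be any closed 2-form.*

(i) *A faithful Kostant bundle of rank $1|1$ exists if and only if $\operatorname{Per}(\omega)\subset2\pi\hbar\mathbf Z$.*

(ii) *Let $\pi_1(M)$ be finitely generated. A Kostant bundle of some rank exists if and only if the pull-back of $\omega$ to some finite cover has its periods in $2\pi\hbar\mathbf Z$. It can then be chosen faithful.*

*Proof.* For existence, take $E_Y$ in (i). In (ii), take the direct image of $E_Y$ from the finite cover.

The converse concerns only the body, and the argument is an ungraded one. The restriction of a Kostant bundle to $N$ splits into an even and an odd part, each with curvature $\frac i\hbar j^*\omega$. Let $W$ be a non-zero part, of rank $n$. If $n=1$, the periods lie in $2\pi\hbar\mathbf Z$ by [5.4]. This proves (i).

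In general, the holonomy of $W$ defines a homomorphism $\pi_1(N)\to PGL(n,\mathbf C)$. The preimage of its image in $SL(n,\mathbf C)$ is finitely generated. By Mal'cev's theorem [Ma], finitely generated linear groups are residually finite. So this preimage has a subgroup $\Delta$ of finite index that contains no scalar except $1$. Let $N'\to N$ be the finite cover whose loops are those with holonomy in $\mathbf C^*\Delta$.

Every class in $H_2(N',\mathbf Z)$ is represented by a closed oriented surface $\Sigma$, that is, by a polygon whose boundary is a product of commutators of loops. The holonomy along this boundary therefore lies in $\Delta$. Since the curvature is scalar, this holonomy also equals $\exp(-\frac i\hbar\int_\Sigma\omega)$. Hence it is $1$, and the period lies in $2\pi\hbar\mathbf Z$. ∎

**7.3 Theorem.**

(i) *Suppose that $r\ge2$ on a dense set. Then every Kostant bundle satisfies $\nabla K=0$ and $K^2=0$. Kostant bundles are classified by the isomorphism classes of the following data: a representation $\rho$ of $\Gamma_\omega$ by even automorphisms of a non-zero finite dimensional complex graded vector space, with $\rho([t])=e^{it/\hbar}$, and an odd operator of square zero that commutes with $\rho$.*

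(ii) *Under the same hypothesis, and up to reversing its parity, every faithful Kostant bundle of rank $1|1$ is isomorphic to $E_Y\otimes L$. Here $Y$ is a Souriau bundle and $L$ is a flat line bundle with positive real holonomy. Both are unique up to equivalence.*

(iii) *Suppose that $\omega_1$ has constant rank $1|1$, and let $\vartheta$ be as in* [6.1]. *Then the Kostant bundles are exactly the triples $(E,\nabla'+\frac i\hbar\vartheta K,K)$, where $\nabla'$ has curvature $\frac i\hbar\omega_0$ and $K$ is any odd endomorphism with $\omega_1\nabla'K=0$. In particular, if $\operatorname{Per}(\omega)\subset2\pi\hbar\mathbf Z$, there is one of rank $1|1$ with $K$ invertible.*

*Proof.* The section $s_0=i/\hbar$ is parallel and commutes with everything. So (3.2) reads $\omega_1\nabla K=0$.

• (i) By [3.5(ii)] and Nakayama's lemma, $\nabla K=0$ near every point with $r\ge2$. There (3.3) gives $K^2=0$. By density the bundle is central, and [5.2] applies.

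• (ii) Up to reversing the parity, a non-zero odd operator of square zero on $\mathbf C^{1|1}$ is conjugate to $K_0$. The stabilizer $Z_c$ is then the group $\mathbf C^*$ of scalars.

An admissible homomorphism $\Gamma_\omega\to\mathbf C^*$ is uniquely the product of an admissible homomorphism to $U(1)$ and a homomorphism $\pi_1(M)\to\mathbf R_{>0}$. By [5.2] the first factor corresponds to $Y$, and the second corresponds to $L$.

• (iii) This is [6.2]. For the last assertion, take a line bundle with curvature $\frac i\hbar\omega_0$, tensor it with $\mathbf C^{1|1}$, and let $K$ be any constant invertible odd matrix. ∎

Thus, when $r\ge2$ on a dense set, $Y\mapsto E_Y$ is a bijection from Souriau bundles onto the faithful Kostant bundles of rank $1|1$ that have unitary holonomy on the body and whose $K$ maps the even part to the odd part. This is the equivalence of the two prequantizations for mixed forms.

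The word "faithful" is justified by the action of the Poisson algebra $\mathcal P$ of a symplectic form $\omega$. Recall from [Tu1] that $\mathcal P$ consists of the functions $f=f^0c_0+f^1c_1$ for which there is a vector field $X_f$ with $\iota(X_f)\omega_k=df^k$ for $k=0,1$. By [Tu1, 9.2], there is an isomorphism $f\mapsto\eta_f$ from $\mathcal P$ onto the Lie superalgebra of vector fields on $Y$ that preserve the connection. The field $\eta_f$ projects to $X_f$, and the constants correspond to the generators of the structure group.

**7.4 Proposition.** *The vector fields $\eta_f$ define a faithful representation of $\mathcal P$ on the sections of $E_Y$.*

*Proof.* The constants are central in $\mathcal P$, and the structure group is connected. So the $\eta_f$ preserve the equivariant functions $Y\to\mathbf C^{1|1}$, which are the sections of $E_Y$.

Suppose that a homogeneous $f$ acts as zero. Taking commutators with multiplication by functions on $M$ gives $X_f=0$. Hence $f$ is a real multiple of $c_0$ or of $c_1$. These two elements act as non-zero multiples of the identity and of $K_0$, so $f=0$. ∎

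**Remark.** On the line bundle of [Tu1, §9], the kernel of the corresponding representation is $\mathbf Rc_1$. Tuynman makes $c_1$ act as zero there and asks whether this choice is the right one. Since $\{c_1,c_1\}=0$, the element $c_1$ acts with square zero in every representation of $\mathcal P$. So the choice is forced if $c_1$ is to act by a multiple of a symmetric operator for a positive definite inner product. It has to be given up if the representation is to be faithful.
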